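\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Shortest orbit-blocking words in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every nontrivial element $w$ of a free group of rank $r\ge 2$, some word of length at most $\log_{2r-1}|w|+O(1)$ occurs in no cyclically reduced automorphic image of $w$. Earlier bounds were linear in $|w|$. Our bound is optimal, and we find the exact worst case for almost all values of $|w|$. We also show that primitivity-blocking words can be recognized in polynomial time in every fixed rank.
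\end{abstract}

\maketitle

\section{Introduction}

Fix a basis $x_1,\dots,x_r$ of the free group $F_r$, where $r\ge2$, and write $\|w\|$ for the cyclically reduced length of $w\in F_r$. A reduced word is {\it $w$-orbit-blocking} if no cyclically reduced word in the $\Aut(F_r)$-orbit of $w$ has it as a subword. When $w=x_1$, such a word is called {\it primitivity-blocking}.

Koch-Hyde, O'Connor, Olive and Shpilrain \cite[Theorem 6.1]{KOOS} proved that every $w$ has an orbit-blocking word. Their words have length linear in $\|w\|$, as do those given by the refinements recalled in Section \ref{back}. Here we determine how short orbit-blocking words can be.

Let $\beta(w)$ be the least length of a $w$-orbit-blocking word, and let $\beta_r(\ell)$ be the maximum of $\beta(w)$ over $\|w\|\le\ell$. Our main result (Theorem \ref{main}) is that
\[
\beta_r(\ell)=\Big\lfloor \log_{2r-1}\big(2^{r-1}(r-1)!\,\ell\big)+\varepsilon_\ell\Big\rfloor+2,
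\qquad \varepsilon_\ell=O(\ell^{-\delta}),
\]
for some $\delta=\delta(r)>0$. For all $\ell$ outside a set of density zero, the formula holds with $\varepsilon_\ell=0$. The reason is that, apart from an exponentially negligible set of words, the whole infinite orbit of $w$ has at most $2^rr!\,\|w\|$ subwords of any given length (Theorem \ref{count}). This is the number that permuting and inverting the generators could already account for.

The blocking words of \cite{KOOS} depend only on $\|w\|$, while ours depend on $w$. This cannot be avoided. We show in Section \ref{uniform} that for $\ell\ge20r^2$, the shortest word that blocks all $w$ with $\|w\|\le\ell$ has length exactly $\ell$. Both results rest on a comparison of bases carried out in Section \ref{compare}.

In Section \ref{detect}, we find an orbit-blocking word of logarithmic length in polynomial time. We also give a polynomial-time test for primitivity-blocking words in every fixed rank. This solves \cite[Problem 5.1]{KOOS}, which was open for $r>2$ (see also \cite{survey,Olive}). Section \ref{average} has an application to the average-case complexity of Whitehead's problem.

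\section{Background}\label{back}

Words are freely reduced unless we say otherwise, and {\it letters} are the generators and their inverses. Put $q=2r-1$. The set $S_n$ of words of length $n\ge1$ has $2rq^{n-1}$ elements. A {\it relabeling} is an automorphism that permutes the letters; there are $R=2^rr!$ of them. Implied constants, and the constant $\theta\in(0,1)$, depend only on $r$. We increase $\theta$ whenever necessary.

The {\it Whitehead graph} of a word has the letters as vertices, and an edge joining $y$ to $z^{-1}$ for each occurrence of a two-letter subword $yz$. For a cyclic word, the occurrences are read cyclically. Whitehead's cut vertex lemma \cite{Wh2} shows that a word with a complete Whitehead graph is primitivity-blocking.

Orbit-blocking words were first constructed for arbitrary $w$ in rank two \cite{rank2}. In any rank, the construction of \cite{KOOS} concatenates $\ell+1$ primitivity-blocking words, where $\ell=\|w\|$, and gives $\beta(w)\le 2r(\ell+1)$. For $r\ge3$, it is enough to use $k+1$ of them if $w$ is a product of $k$ {\it slender} words, that is, words in which some generator occurs at most once, counting both signs \cite[Theorem 7.3]{KOOS}. This gives $\beta(w)\le 2r(\lceil \ell/q\rceil+1)$. Olive \cite[Proposition 5.4]{Olive} deduced a bound that is linear in the number of times an automorphic image of $w$ alternates between two complementary sets of generators. Theorem \ref{pieces} below makes both of these refinements logarithmic.

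The letters of a uniformly random word form an irreducible stationary Markov chain. The large deviation theorem for finite chains \cite[Section 3.1]{DZ} therefore gives the following fact.

\begin{lem}\label{LD}
Fix a nonempty word $t$ and $\varepsilon>0$. The proportion of words in $S_m$ in which the number of occurrences of $t$ differs from $m/|S_{|t|}|$ by more than $\varepsilon m$ decays exponentially in $m$.
\end{lem}

Kapovich, Schupp and Shpilrain \cite{KSS} used such estimates to show that a generic cyclic word has minimal length in its orbit, and Kaimanovich, Kapovich and Schupp \cite{KKS} studied how much an automorphism stretches it. Our Proposition \ref{stretch} is a version of this phenomenon for a subword, with no assumption on the word around it.

\section{Comparing bases}\label{compare}

For $\varphi\in\Aut(F_r)$, let $T_\varphi$ be the tree with vertex set $F_r$ that has an oriented edge labeled $y$ from $g$ to $g\varphi^{-1}(y)$, for every $g\in F_r$ and every letter $y$. Thus $T_\varphi$ is a Cayley tree, and $T=T_{\id}$ is the standard one. The group $F_r$ acts on these trees on the left, and the space of ends of each is canonically the boundary $\partial F_r$.

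For an oriented edge $e$ of $T_\varphi$, let $h(e)\subset\partial F_r$ be the set of ends on the side of the origin of $e$. This set is closed and open, and it determines $e$ within $T_\varphi$. Let $\cH_\varphi$ be the set of all the $h(e)$. A {\it half-space} is a member of some $\cH_\varphi$. Two half-spaces $h,k$ {\it cross} if each of $h$ and its complement $h^c$ meets each of $k$ and $k^c$. Members of the same $\cH_\varphi$ never cross, so no half-space crosses one of its own translates.

The {\it class} of $h$ is $[h]=\{gh,\,gh^c: g\in F_r\}$; the sets listed here are all distinct. Each $\cH_\varphi$ is the union of $r$ classes, one for each generator. Write $\varphi\sim\psi$ if $\cH_\varphi=\cH_\psi$. Labels correspond to $F_r$-orbits of half-spaces, and inversion corresponds to taking complements. So if $\varphi\sim\psi$, the labels of the half-spaces in $T_\varphi$ and in $T_\psi$ differ by a single relabeling.

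A {\it segment} is a nonempty reduced edge path $\sigma=e_1\dots e_m$ in some $T_\varphi$. We have $h(e_1)\subsetneq\dots\subsetneq h(e_m)$, and we put
\[
I(\sigma)=\{\text{half-spaces } h : h(e_1)\subseteq h\subseteq h(e_m)\}.
\]
Every member of $I(\sigma)$ separates the two ends of every line through $\sigma$. In particular, $I(\sigma)\cap\cH_\varphi=\{h(e_1),\dots,h(e_m)\}$.

For a vertex $p$ of $T_\varphi$ and a letter $y$, the {\it branch} $D(p,y)$ is the set of ends reached from $p$ through the edge labeled $y$. Given a half-space $h$, call a branch {\it black} if it lies in $h$, {\it white} if it lies in $h^c$, and {\it mixed} otherwise. Black and white branches are {\it pure}.

The tree $K$ in the next lemma is a slice of Guirardel's core \cite{Guirardel}. Such slices were studied in \cite{BBC}; we prove the little that we need.

\begin{lem}\label{slice}
Let $h$ be a half-space, and let $K$ be the union of the edges $e$ of $T_\varphi$ for which $h(e)$ crosses $h$.

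\noindent{\bf (a)} If $K\neq\emptyset$, then $K$ is a finite tree. At each leaf of $K$, the branch that contains the edge of $K$ is mixed, and the other $2r-1$ branches are pure and include both colors.

\noindent{\bf (b)} If $K=\emptyset$, then at some vertex all $2r$ branches are pure and both colors occur. If $h\notin\cH_\varphi$, each color occurs there at least twice.
\end{lem}

\begin{proof}
An edge lies in $K$ exactly when both of its sides are mixed. Since $h$ is closed and open, the far side of any edge sufficiently distant from a given vertex is pure. Hence $K$ is finite.

{\bf (a)} If an edge lies between two edges of $K$, then each of its sides contains a side of one of them, so it lies in $K$. Thus $K$ is a tree. Let $p$ be a leaf, and let $e$ be an edge at $p$ outside $K$. The side of $e$ containing $p$ contains a mixed branch, so the other side is pure. The union of these $2r-1$ pure branches is a side of an edge of $K$, so it is mixed.

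{\bf (b)} Start at any vertex, and step into a mixed branch for as long as there is one. After each step the branch leading back is pure, because $K=\emptyset$. The walk therefore never backtracks, and it stops by the first paragraph. Both colors occur at its last vertex since $h,h^c\ne\emptyset$. If a color occurs only once, then $h$ or $h^c$ is a branch, and $h\in\cH_\varphi$.
\end{proof}

Let $D(p,y)$ be black and $D(p,z)$ white, and let $gp$ be an interior vertex of a segment $\sigma$ of $T_\varphi$. If $\sigma$ enters $gp$ by an edge $e$ labeled $y^{-1}$ and leaves by an edge $e'$ labeled $z$, then $h(e)=D(gp,y)\subseteq gh\subseteq D(gp,z)^c=h(e')$. Exchanging the colors as well, we obtain:
\begin{equation}\label{turn}
\begin{aligned}
&\text{if $\sigma$ reads $y^{-1}z$ at $gp$, then } gh\in I(\sigma);\\
&\text{if $\sigma$ reads $z^{-1}y$ at $gp$, then } gh^c\in I(\sigma).
\end{aligned}
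\end{equation}

For a word $v$, let $\nu(v)$ be the least number of edges joining two distinct vertices of its Whitehead graph. So for any letters $y\neq z$, the words $y^{-1}z$ and $z^{-1}y$ together occur at least $\nu(v)$ times in $v$. Let $|v|_i$ be the number of occurrences of $x_i^{\pm1}$ in $v$.

\begin{lem}\label{oneclass}
Let $\sigma$ be a segment of $T_\varphi$ with label $v$, and let $h\notin\cH_\varphi$ be a half-space. Then $|I(\sigma)\cap[h]|\ge(4r-4)\,\nu(v)$.
\end{lem}

\begin{proof}
In case (b) of Lemma \ref{slice}, there is a vertex $p$ with at least $2(2r-2)$ pairs made of a black and a white branch. By \eqref{turn}, each pair gives at least $\nu(v)$ elements $g$ for which $gh$ or $gh^c$ is in $I(\sigma)$. Different pairs give different vertices $gp$ of $\sigma$, and hence different $g$.

In case (a), take two leaves $p,p'$ of $K$. Each has at least $2r-2$ such pairs, and so gives at least $(2r-2)\nu(v)$ elements $g$. Suppose that some $g$ arises from both leaves. Then $\sigma$ contains $gp$ and $gp'$, so one of its edges at $gp$ lies in $gK$. This is impossible, since both edges of $\sigma$ at $gp$ lead into branches that are pure for $gh$.
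\end{proof}

\begin{dfn}
A word $v$ is {\it balanced} if $(4r-4)\,\nu(v)>|v|_i$ for every $i$.
\end{dfn}

Note that a balanced word has $\nu(v)\ge1$.

\begin{prp}\label{stretch}
Let $\sigma$ be a segment of $T_\varphi$ with a balanced label $v$. Then $|I(\sigma)\cap\cH_\psi|\ge|v|$ for every $\psi\in\Aut(F_r)$, and the inequality is strict unless $\psi\sim\varphi$.
\end{prp}

\begin{proof}
Consider the $r$ classes of $\cH_\psi$. Those contained in $\cH_\varphi$ correspond to distinct generators in $T_\varphi$, and the class of $x_i$ contributes $|v|_i$. By Lemma \ref{oneclass}, each of the others contributes more than $\max_i|v|_i$. If there are no others, then $\cH_\psi=\cH_\varphi$.
\end{proof}

Now let $w\ne1$, and let $w^-,w^+\in\partial F_r$ be its repelling and attracting fixed points. The {\it axis} of $w$ in $T_\varphi$ is the line from $w^-$ to $w^+$. Its label is periodic, and the cyclic reduction of $\varphi(w)$ is a period. So {\it a nonempty word that is not $w$-orbit-blocking labels a segment of the axis in some $T_\varphi$, with at most $\|\varphi(w)\|$ edges.}

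Let $\cA$ be the set of half-spaces that contain $w^-$ but not $w^+$. Two members of $\cA$ either cross or are comparable under inclusion. The set $\cA\cap\cH_\varphi$ is the chain of half-spaces of the edges of the axis in $T_\varphi$, and it consists of $\|\varphi(w)\|$ orbits under $\langle w\rangle$. If $\sigma$ lies on this axis, then $I(\sigma)\subseteq\cA$. Segments of this axis with no common edge have disjoint sets $I(\sigma)$.

The next lemma is a form of the cut vertex lemma.

\begin{lem}\label{barrier}
Let $\sigma=e_1\dots e_m$ be a segment of the axis of $w$ in $T_\varphi$ whose label $v$ has $\nu(v)\ge1$. Then every $h\in\cA$ satisfies $h(e_1)\subseteq h$ or $h\subseteq h(e_m)$.
\end{lem}

\begin{proof}
Otherwise $h$ is comparable with neither $h(e_1)$ nor $h(e_m)$, so it crosses both. Then $\sigma$ lies in the tree $K$ of Lemma \ref{slice}. At a leaf $p$ of $K$, choose a black branch $D(p,y)$ and a white branch $D(p,z)$. Since $\nu(v)\ge1$, the segment $\sigma$ reads $y^{-1}z$ or $z^{-1}y$ at some vertex $gp$. Since $\sigma\subseteq K$, both $D(gp,y)\subseteq gh$ and $D(gp,z)\subseteq gh^c$ meet both $h$ and $h^c$. Thus $gh$ crosses $h$, a contradiction.
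\end{proof}

\section{Blocking all short words at once}\label{uniform}

Consider the directed graph whose vertices are the letters and whose edges are the two-letter words. It is connected, and all in- and out-degrees are $q$. An Euler circuit gives a cyclically reduced word $\zeta$ of length $N=2rq$ that contains, cyclically, each two-letter word exactly once. Each letter occurs $q$ times in $\zeta$, and $\nu(\zeta)\ge1$.

\begin{thm}\label{allatonce}
A balanced word of length $\ell$ that is not cyclically reduced is $w$-orbit-blocking for every $w$ with $\|w\|\le\ell$. Such a word exists for every $\ell\ge20r^2$. No word of length less than $\ell$ blocks all these $w$.
\end{thm}

\begin{proof}
Let $v$ be such a word, and suppose that it is a subword of the cyclic reduction of $\varphi(w)$. It is a proper subword, so $\|\varphi(w)\|>\ell$. If $\varphi\sim\id$, then $\|w\|=\|\varphi(w)\|>\ell$. Otherwise, let $\sigma$ be a segment labeled $v$ on the axis in $T_\varphi$. The sets $I(w^j\sigma)$, $j\in\mathbb Z$, are pairwise disjoint, so $\|w\|\ge|I(\sigma)\cap\cH_{\id}|$. By Proposition \ref{stretch}, again $\|w\|>\ell$.

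For existence, take the first $\ell-2$ letters of $\zeta\zeta\zeta\cdots$, and append two letters so that the resulting word $v$ is reduced but not cyclically reduced. Write $\ell-2=jN+s$ with $1\le s\le N$. Then
\[
\nu(v)\ge2j,\qquad |v|_i\le 2q(j+1)+2=(4r-2)j+4r.
\]
So $v$ is balanced if $(4r-6)j>4r$. This holds for $j\ge5$, and hence for $\ell\ge20r^2$.

Finally, any word of length less than $\ell$ becomes a cyclically reduced word of length at most $\ell$ when a suitable letter is appended.
\end{proof}

\section{Blocking a single orbit}\label{single}

For $n\ge3$, put $m=\lfloor n/3\rfloor$. Let $E_n$ be the set of words of length $n$ all of whose subwords of length $m$ are balanced.

\begin{lem}\label{generic}
We have $|E_n|=(1-O(\theta^n))\,|S_n|$.
\end{lem}

\begin{proof}
Suppose that every two-letter word occurs in $v\in S_m$ between $(1-\varepsilon)m/N$ and $(1+\varepsilon)m/N$ times. Then
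\[
(4r-4)\,\nu(v)\ge(8r-8)(1-\varepsilon)\frac mN,\qquad |v|_i\le(4r-2)(1+\varepsilon)\frac mN+1 .
\]
Since $8r-8>4r-2$, the word $v$ is balanced if $\varepsilon$ is small and $m$ is large. In a uniformly random word of length $n$, the subword of length $m$ at any given position is uniformly distributed. Now apply Lemma \ref{LD} at each of the at most $n$ positions.
\end{proof}

Fix $w\ne1$. A {\it window} in $T_\varphi$ is the sequence $(a_1,\dots,a_n)$ of half-spaces of a segment of the axis of $w$ in $T_\varphi$ whose label is in $E_n$. Its {\it head} is the set of half-spaces $h$ with $a_1\subseteq h\subseteq a_m$. The key point is that windows in inequivalent trees occupy different parts of $\cA$.

\begin{lem}\label{disjoint}
If the head of a window in $T_\varphi$ meets the head of a window in $T_\psi$, then $\varphi\sim\psi$.
\end{lem}

\begin{proof}
Let the windows be $(a_i)$ and $(b_i)$. Since the heads meet, $a_1\subseteq b_m$ and $b_1\subseteq a_m$. Apply Lemma \ref{barrier} to the segment with half-spaces $b_{2m-1},\dots,b_{3m-2}$ and to $h=a_{2m-1}$. We get $b_{2m-1}\subseteq a_{2m-1}$ or $a_{2m-1}\subseteq b_{3m-2}$. Therefore
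\[
a_1\subseteq b_m\subseteq b_{2m-1}\subseteq a_n
\qquad\text{or}\qquad
b_1\subseteq a_m\subseteq a_{2m-1}\subseteq b_n .
\]
By symmetry, assume the latter.

Let $\sigma$ be the segment of $T_\varphi$ with half-spaces $a_m,\dots,a_{2m-1}$. Its label is balanced, so $I(\sigma)$ contains at least $m$ members of $\cH_\psi$ by Proposition \ref{stretch}. These lie between $b_1$ and $b_n$, so they are consecutive terms of $(b_i)$. The first $m$ of them determine a segment $\tau$ of $T_\psi$ that has a balanced label and satisfies $I(\tau)\subseteq I(\sigma)$. If $\varphi\not\sim\psi$, then Proposition \ref{stretch}, now applied to $\tau$, gives more than $m$ members of $\cH_\varphi$ in $I(\tau)$. But $I(\sigma)$ contains only $m$.
\end{proof}

\begin{lem}\label{packing}
Let $V\subseteq E_n$, and let $M\subseteq\cA$ be a union of at most $k$ orbits under $\langle w\rangle$. Suppose that the head of every window with label in $V$ contains at least $d>0$ members of $M$. Then at most $Rmk/d$ words of $V$ fail to be $w$-orbit-blocking.
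\end{lem}

\begin{proof}
Let $\Omega$ be the set of sequences that are windows with label in $V$ in at least one tree. Every word of $V$ that is not blocking is a label of a member of $\Omega$. By Lemma \ref{disjoint}, the trees in which a given sequence is a window are all equivalent. So a $\langle w\rangle$-orbit in $\Omega$ accounts for at most $R$ words.

A half-space $h$ lies in the heads of at most $m$ members of $\Omega$. Indeed, by Lemma \ref{disjoint} these members all come from one chain $(a_i)_{i\in\mathbb Z}$. If two of them begin with $a_i$ and $a_j$, then $a_j\subseteq h\subseteq a_{i+m-1}$, so $j\le i+m-1$.

The group $\langle w\rangle$ acts freely on $\Omega$ and on $M$. Count the orbits of pairs that consist of a member of $\Omega$ and a member of $M$ in its head. This gives $d\,|\Omega/\langle w\rangle|\le mk$.
\end{proof}

\begin{thm}\label{count}
For every $w\in F_r$ and $n\ge3$, at most $2^rr!\,\|w\|$ words of $E_n$ fail to be $w$-orbit-blocking.
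\end{thm}

\begin{proof}
This is clear for $w=1$. Otherwise, apply Lemma \ref{packing} with $V=E_n$, $M=\cA\cap\cH_{\id}$ and $k=\|w\|$. By Proposition \ref{stretch}, we may take $d=m$.
\end{proof}

The constant $2^rr!$ is the best possible. To see this, we adapt de Bruijn's construction \cite{deBruijn} so as to use each word only once up to relabeling.

\begin{prp}\label{bruijn}
For every $n\ge2$, there is a cyclically reduced word $w$ of length at most $|S_n|/R+O(n(2r-3)^n)$ such that every word of length $n$ is a subword of a relabeling of $w$.
\end{prp}

\begin{proof}
Let $\Gamma$ be the directed graph with vertex set $S_{n-1}$ and edge set $S_n$, where each edge goes from its prefix to its suffix. All in- and out-degrees are $q$. Any two vertices $u,u'$ are joined by a directed path of length $n$, because $uyu'$ is reduced for some letter $y$. Let $\bar\Gamma$ be the quotient of $\Gamma$ by the group of relabelings.

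A word that involves every generator has trivial stabilizer in this group, and only $O((2r-3)^n)$ vertices and edges of $\Gamma$ omit a generator. Hence $\bar\Gamma$ has at most $|S_n|/R+O((2r-3)^n)$ edges. Also, its in- and out-degrees are at most $q$, and they equal $q$ at all but $O((2r-3)^n)$ vertices.

As long as some vertex has more incoming than outgoing edges, join it by a directed path of length $n$ to a vertex with more outgoing than incoming edges, and add a new copy of each edge of this path. After $O((2r-3)^n)$ such steps, the graph has an Euler circuit. Lift this circuit to a directed path in $\Gamma$. The path spells a word that contains a relabeling of every word of length $n$, and whose length exceeds that of the path by $n-1$. Append one letter to make it cyclically reduced.
\end{proof}

Let $L_r(n)$ be the least value of $\|w\|$ for which $w$ has no orbit-blocking word of length $n$, and put $c_r=2^{r-1}(r-1)!$. We can now prove the main result.

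\begin{thm}\label{main}
For every $r\ge2$, there are $\theta\in(0,1)$ and $\delta>0$ such that
\[
L_r(n)=\frac{(2r-1)^{n-1}}{c_r}\,\big(1+O(\theta^n)\big)
\]
and
\[
\beta_r(\ell)=\big\lfloor\log_{2r-1}(c_r\ell)+\varepsilon_\ell\big\rfloor+2,\qquad \varepsilon_\ell=O(\ell^{-\delta}).
\]
One can take $\varepsilon_\ell=0$ for all but $O(X^{1-\delta})$ of the integers $\ell\le X$.
\end{thm}

\begin{proof}
Theorem \ref{count} gives $L_r(n)\ge|E_n|/R$, and Proposition \ref{bruijn} gives $L_r(n)\le|S_n|/R+O(n(2r-3)^n)$. Since $|S_n|/R=q^{n-1}/c_r$, the first formula follows from Lemma \ref{generic}. We may assume that $\theta=q^{-\delta}$ with $0<\delta<1$.

A word with a blocking subword is itself blocking. So $L_r$ is non-decreasing, and $n=\beta_r(\ell)$ is the least integer with $L_r(n)>\ell$. Taking logarithms in $L_r(n-1)\le\ell<L_r(n)$ gives
\[
n-2-O(\theta^n)\le\log_q(c_r\ell)<n-1+O(\theta^n).
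\]
Hence $\theta^n=O(\ell^{-\delta})$, and the second formula follows.

Finally, $\lfloor\log_q(c_r\ell)\rfloor+2$ is the least $n$ with $q^{n-1}/c_r>\ell$. It can differ from $\beta_r(\ell)$ only if $\ell$ lies between $L_r(n)$ and $q^{n-1}/c_r$ for some $n$. Each $n$ accounts for $O(q^{(1-\delta)n})$ such $\ell$, and only $n\le\log_qX+O(1)$ is relevant when $\ell\le X$.
\end{proof}

At the cost of the additive constant, $\|w\|$ can be replaced by a quantity that may be much smaller.

\begin{thm}\label{pieces}
Suppose that some cyclically reduced word in the orbit of $w\ne1$ is a concatenation of $k$ words, none of which is primitivity-blocking. Then $\beta(w)\le\log_{2r-1}k+O(1)$.
\end{thm}

\begin{proof}
We may assume that $w$ is this word and that the $k$ pieces are nonempty. They divide the axis of $w$ in $T$ into segments. Let $M$ consist of the half-spaces of the first and last edges of these segments, so that $M$ has at most $2k$ orbits under $\langle w\rangle$. Two consecutive members of $M$ are the extreme half-spaces of a segment $\pi$ whose label is a piece or has length two. In either case, the label is not primitivity-blocking.

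It follows that $\pi$ lies on the axis of a primitive element $g$. Choose $\psi$ with $\psi(g)=x_1$. The axis of $g$ in $T_\psi$ has no edge labeled $x_2^{\pm1}$, so $I(\pi)$ is disjoint from one of the classes of $\cH_\psi$. On the other hand, if a segment $\rho$ of any tree has label $\zeta$, then $I(\rho)$ meets every class, by Lemma \ref{oneclass} and because $\zeta$ involves every generator. Hence $I(\rho)\not\subseteq I(\pi)$.

We claim that $I(\sigma)$ meets $M$ whenever $\sigma$ is a segment labeled $\zeta^3$ on the axis of $w$ in some $T_\varphi$. Write $\sigma=\rho_1\rho_2\rho_3$, where each $\rho_i$ is labeled $\zeta$ and has first and last half-spaces $s_i$ and $t_i$. Suppose that $I(\sigma)\cap M=\emptyset$. Then each $h\in M$ satisfies $s_1\not\subseteq h$ or $h\not\subseteq t_3$. By Lemma \ref{barrier}, this gives $h\subseteq t_1\subset s_2$ or $h\supseteq s_3\supset t_2$, respectively. Both cases occur, because the chain $M$ has intersection $\{w^-\}$ and union $\partial F_r\setminus\{w^+\}$. So there are consecutive $h,h'\in M$ with $h\subseteq s_2$ and $t_2\subseteq h'$. Then $I(\rho_2)\subseteq I(\pi)$ for the corresponding $\pi$, a contradiction.

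Let $V$ be the set of words in $E_n$ whose first $m$ letters contain at least $\gamma m$ disjoint occurrences of $\zeta^3$. For a small enough $\gamma=\gamma(r)>0$, Lemmas \ref{LD} and \ref{generic} give $|V|=(1-O(\theta^n))|S_n|$. By the claim, Lemma \ref{packing} applies with $d=\gamma m$, so at most $2Rk/\gamma$ words of $V$ are not blocking. This is less than $|V|$ for some $n\le\log_qk+O(1)$.
\end{proof}

\begin{rmk}
A word that omits a generator is not primitivity-blocking, and for $r\ge3$ neither is a slender word: in both cases, appending a suitable letter gives a cyclically reduced word in which some generator occurs exactly once. So Theorem \ref{pieces} replaces the linear bounds of \cite[Theorem 7.3]{KOOS} and \cite[Proposition 5.4]{Olive} by logarithmic ones.
\end{rmk}

\section{Detecting blocking words}\label{detect}

The proof of Theorem \ref{main} does not exhibit a blocking word, so we now show how to find one. The rank $r$ is fixed throughout. We use the following result on compressed words (see \cite{Schleimer}, which builds on work of Lohrey). Given a straight-line program for a possibly unreduced word, one can compute a straight-line program for its cyclic reduction in polynomial time. Lengths and occurrences of an explicitly given subword can then be determined in polynomial time as well.

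\begin{thm}\label{find}
There is a polynomial-time algorithm that, given $w$ and a word $v$ containing every word of length $6$, decides whether $v$ is $w$-orbit-blocking. Consequently, given $w$ with $\|w\|=\ell$, one can find in polynomial time a $w$-orbit-blocking word that has length at most $\beta_r(\ell)+1$ when $\ell$ is large.
\end{thm}

\begin{proof}
Assume that $w\neq1$ is cyclically reduced, and that $v$ is a subword of the cyclic reduction of $\varphi(w)$. We first confine $\varphi$ to a short list.

Let $\sigma$ be a segment labeled $v$ on the axis of $w$ in $T_\varphi$. The sets $I(w^j\sigma)$ are pairwise disjoint, so $I(\sigma)\cap\cH_{\id}$ corresponds to at most $\ell$ consecutive edges of the axis in $T$. Let $h$ be the half-space of an edge of $T$ with origin $1$. By Lemma \ref{slice}, some vertex $p$ of $T_\varphi$ has a black branch $D(p,y)$ and a white branch $D(p,z)$.

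Let $s$ be a word of length at most $4$ that begins with $z$ and ends with $y^{-1}$. Then $y^{-1}sz$ is a subword of $v$, so $\sigma$ reads $y^{-1}z$ at two vertices $gp$ and $g'p=gp\varphi^{-1}(s)$. By \eqref{turn}, both $gh$ and $g'h$ lie in $I(\sigma)$. Hence $g$ and $g'$ are vertices of the axis in $T$ at distance less than $\ell$, and $g^{-1}g'=p\varphi^{-1}(s)p^{-1}$ is a subword of $w^{\pm2}$.

For each $i$, choose $x\in\{x_i,x_i^{-1}\}$ with $x\ne z^{-1}$, and a letter $c\notin\{x^{-1},z^{-1},y\}$. The previous paragraph applies to $s=zxcy^{-1}$ and to $s'=zcy^{-1}$, and $ss'^{-1}=zxz^{-1}$. Therefore the automorphism $\alpha(u)=p\,\varphi^{-1}(zuz^{-1})\,p^{-1}$ takes every generator to a product of two subwords of $w^{\pm2}$. Note that $\alpha^{-1}$ and $\varphi$ differ by an inner automorphism.

The algorithm goes through all $O(\ell^{4r})$ tuples of $r$ such products. Whitehead's algorithm for tuples \cite{Wh} shortens each of them greedily, and so decides in polynomial time whether it is a basis. If it is, this also writes $\alpha^{-1}$ as a product of $O(\ell)$ Whitehead automorphisms, which gives a straight-line program for $\alpha^{-1}(w)$. We compute the cyclic reduction $u$ of $\alpha^{-1}(w)$, and check whether $|v|\le|u|$ and $v$ occurs in $u^2$. The word $v$ is blocking exactly when this check never succeeds.

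For the last statement, test the words that contain every word of length $6$, in order of length. By Lemmas \ref{LD} and \ref{generic} and Theorem \ref{count}, all but $R\ell+O(\theta^n|S_n|)$ words of length $n$ are tested and are blocking. By Theorem \ref{main}, this number is less than $|S_n|$ when $n=\beta_r(\ell)+1$ and $\ell$ is large. So the search ends after $O(\ell)$ tests.
\end{proof}

When $w$ is primitive, no assumption on $v$ is needed. Let $a$ be a letter, let $U$ be a set of letters that contains neither $a$ nor $a^{-1}$, and let $\chi$ be the indicator function of $U$. These data define a Whitehead automorphism $\omega\colon y\mapsto a^{-\chi(y^{-1})}\,y\,a^{\chi(y)}$. For a nonempty word $u=y_1\dots y_k$, put
\[
\omega[u]=y_1a^{\epsilon_1}y_2\cdots y_{k-1}a^{\epsilon_{k-1}}y_k,\qquad \epsilon_i=\chi(y_i)-\chi(y_{i+1}^{-1}).
\]
We call the letters $a^{\epsilon_i}$ with $\epsilon_i\ne0$ {\it inserted}. The string $\omega[u]$ has the same first and last letters as $u$, and $\omega(u)=a^{-\chi(y_1^{-1})}\omega[u]a^{\chi(y_k)}$. So $u$ can be recovered from $\omega[u]$.

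Let $P$ be a set of two-letter words. A {\it $P$-word} is a nonempty word whose two-letter subwords all lie in $P$. Call $\omega$ {\it admissible} for $P$ if $\omega[t]$ is reduced for all $t\in P$, and then let $\omega[P]$ be the set of two-letter subwords of the words $\omega[t]$. In this case, $u\mapsto\omega[u]$ maps $P$-words injectively to $\omega[P]$-words.

For a cyclic word $g$, let $P(g)$ be the set of its two-letter subwords, read cyclically. If $\omega$ is admissible for $P(g)$, then making the insertions all the way around $g$ gives the cyclic reduction $\hat g$ of $\omega(g)$, and $P(\hat g)=\omega[P(g)]$. We call $\hat g$ an {\it expansion} of $g$.

The next lemma is Ascari's fine property of Whitehead's algorithm \cite[Theorem 3.7]{Ascari}, read in reverse. We include the argument for this form.

\begin{lem}\label{fine}
Every primitive cyclic word $g$ of length greater than one is an expansion of a shorter primitive cyclic word.
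\end{lem}

\begin{proof}
By the cut vertex lemma in the form of \cite[Theorem 3.5]{Ascari}, the Whitehead graph of $g$ has a non-isolated vertex $a^{-1}$ whose component either misses $a$ or becomes disconnected when $a^{-1}$ is removed. Remove $a^{-1}$ from this component, and let $U$ be a component of the rest that misses $a$. Then every edge leaving $U$ ends at $a^{-1}$, and there is at least one such edge.

Write $g=\prod y_ia^{k_i}$ with $y_i\ne a^{\pm1}$ and cyclic indices, and put $\epsilon_i=\chi(y_i)-\chi(y_{i+1}^{-1})$. By the choice of $U$, we have $\chi(y_{i+1}^{-1})=0$ if $k_i>0$, $\chi(y_i)=0$ if $k_i<0$, and $\epsilon_i=0$ if $k_i=0$. Thus each $\epsilon_i$ is zero or has the sign of $k_i$, and an edge leaving $U$ gives some $\epsilon_i\neq0$. Also, $\epsilon_i\ne0$ implies $y_{i+1}\ne y_i^{-1}$. So $g'=\prod y_ia^{k_i-\epsilon_i}$ is cyclically reduced and shorter than $g$. The same three conditions show that the insertions made by $\omega$ in $g'$ restore the exponents $k_i$ without cancellation.
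\end{proof}

\begin{thm}\label{primitive}
For every fixed $r\ge2$, there is a polynomial-time algorithm that decides whether a given word $v\in F_r$ is primitivity-blocking.
\end{thm}

\begin{proof}
We may assume that $n=|v|\ge2$. A {\it state} is a pair $(P,u)$, where $u$ is a $P$-word of length at least two. The states $(\{yy\},y^k)$ are {\it initial}. Draw an arrow $(P',u')\to(P,u)$ if there is an $\omega$ admissible for $P'$ such that $P=\omega[P']$ and $u$ is obtained from $\omega[u']$ as follows. The first letter may be deleted if the second is an inserted letter, and the last letter may be deleted if the one before it is an inserted letter.

Along every arrow, $|u'|\le|u|$. This is clear if $|u'|=2$, and otherwise each deleted letter is offset by its own inserted letter. A state has boundedly many predecessors, and they can be computed in polynomial time, since $u'$ is determined by $u$, $\omega$ and the deleted letters.

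The algorithm searches backwards from all the states $(P,v)$, visiting each state once. It reports that $v$ is primitivity-blocking if and only if it meets no initial state.

\medskip\noindent{\bf Correctness.} Call $(P,u)$ {\it realized} by a primitive cyclic word $g$ if $P=P(g)$ and $u$ occurs in the periodic word $\cdots ggg\cdots$. The initial states are those realized by a single letter. An arrow takes a state realized by $g$ to a state realized by an expansion of $g$.

Conversely, let $(P,u)$ be realized by $g$ with $|g|>1$. By Lemma \ref{fine}, $g$ is the expansion of a shorter $g'$ by some $\omega$. Take the shortest stretch $u'$ of $\cdots g'g'g'\cdots$ for which $\omega[u']$ covers a chosen occurrence of $u$. Then $(P(g'),u')\to(P,u)$ is an arrow. By induction on $|g|$, the realized states are exactly those that can be reached from an initial state.

If $v$ is not primitivity-blocking, then some $(P,v)$ is realized. Conversely, suppose that $v$ labels a segment of the axis of a primitive element $g$ in $T$. Choose $f$ so that $g,f$ are distinct members of a basis. The elements $g^kfg^k$ are primitive and pairwise non-conjugate, so their cyclically reduced lengths tend to infinity. Their fixed points tend to those of $g$, as one sees in the Cayley tree of that basis. For large $k$, the segment therefore lies on the axis of $g^kfg^k$, and $v$ is a subword of a cyclically reduced primitive word.

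\medskip\noindent{\bf Running time.} It suffices to bound the number of visited states. Let $(P',u')$ be one with $|u'|\ge4$, and let $b$ be the {\it interior} of $u'$, obtained by removing its first and last letters. Choose a path of arrows from this state to some $(P,v)$, and let $\Phi$ be the composition of the maps $\omega[\,\cdot\,]$ along the path. Then $\Phi$ is injective on $P'$-words. Along each arrow, $\omega[\,\cdot\,]$ takes the interior of the first word to a subword of the interior of the second. So $\Phi(b)$ is a subword of $v$, and so is $\Phi(t)$ for each $t$ in the set $Q$ of two-letter subwords of $b$.

Record $P'$, the first and last letters of $u'$, the set $Q$, the words $\Phi(t)$ for $t\in Q$, and the word $\Phi(b)$. There are $O(n^{2N+2})$ possible records. The map $\Phi$ inserts between adjacent letters a word that depends only on those two letters, so its values on $Q$ determine its values on all $Q$-words. If a second state, with interior $\tilde b$ and map $\tilde\Phi$, has the same record, then $\Phi(\tilde b)=\tilde\Phi(\tilde b)=\Phi(b)$, and hence $\tilde b=b$. Thus the record determines the state.
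\end{proof}

In rank two, the algorithm of \cite{KOOS} is quadratic and so is faster than ours. Theorems \ref{find} and \ref{primitive} do not settle the following question.

\begin{prb}
For $r\ge3$, is there an algorithm that decides, for arbitrary $v$ and $w$, whether $v$ is $w$-orbit-blocking?
\end{prb}

\section{An application to average-case complexity}\label{average}

Fix $u\neq1$, and consider the problem of deciding whether a cyclically reduced input $v$ lies in the orbit of $u$. Its average-case complexity is bounded independently of $|v|$ by \cite[Theorem 7.2]{KOOS}, but the blocking words used there have length linear in $|u|$. We keep the two-stage design of that algorithm and obtain the optimal dependence on $u$.

\begin{thm}
Let $\ell$ be the least length of an element in the orbit of $u$. After a precomputation that depends only on $u$, the problem can be solved in expected time $O(\log(\ell+1))$ when $v$ is uniformly distributed among the cyclically reduced words of any given length $n$. The implied constant depends only on $r$.
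\end{thm}

\begin{proof}
By Theorems \ref{count} and \ref{find} and Lemmas \ref{LD} and \ref{generic}, we can compute a set $B\subseteq S_b$ of $u$-orbit-blocking words with $b=\log_q\ell+O(1)$ and $|B|\ge\frac34|S_b|$. Store $B$, and the set of words of length $\ell$ in the orbit of $u$, as search trees.

Read $v$ in consecutive blocks of length $b$, and reject as soon as a block lies in $B$. If the end of $v$ is reached and $n<\ell$, reject. Otherwise, minimize $v$ by Whitehead's algorithm in time $O(n^2)$ and look up the result.

In a uniformly random reduced word, each block is uniformly distributed, given the preceding blocks, on a set containing at least three quarters of $S_b$. So it avoids $B$ with conditional probability at most $1/3$. At least half of all reduced words of length $n$ are cyclically reduced, so $v$ survives $j$ blocks with probability at most $2\cdot3^{-j}$. The first stage thus takes expected time $O(b)$. The second stage contributes $O(n^23^{-\lfloor n/b\rfloor})$, and only when $n\ge\ell$. In that case $b=O(\log(n+1))$, so this contribution is bounded.
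\end{proof}

\begin{rmk}
For algorithms that read their input from left to right, the logarithm cannot be improved. Let $u$ be the word of Proposition \ref{bruijn} for a large parameter $k$, so that $k=\log_q|u|+O(1)$. Every word of length $k$ is a prefix of a cyclically reduced word of length $|u|$ in the orbit of $u$. By Theorem \ref{main}, it is also a prefix of one that contains a $u$-orbit-blocking word. So on inputs of length $|u|$, more than $k$ letters must always be read.
\end{rmk}

\end{document}
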